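\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\CU}{\mathscr{U}}
\newcommand{\AU}{\mathsf{A}(\CU)}
\newcommand{\PU}{\mathsf{P}(\CU)}
\newcommand{\DU}{\mathsf{D}(\CU)}
\newcommand{\K}[1]{\mathsf{K}(#1)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

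\begin{document}

\title[DG-projectivity by truncation]{Global representations:\\
DG-projectivity by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G35, 18G80, 20C99; 18A25}

\begin{abstract}
Barrero, Barthel, Pol, Strickland and Williamson proved that, in
characteristic zero, all complexes of projective global representations are
DG-projective. Their argument rests on the structure theory of projective
objects. We give a half-page proof whose only inputs are Maschke's theorem and
the definition of a projective object. The idea is to truncate the acyclic
target of a chain map instead of filtering its source. We then give
self-contained proofs of two applications: the description of the derived
category by complexes of projectives, and the existence of torsion-free classes
in the homology of compact objects, for which we obtain a formula.
\end{abstract}

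\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem on
which Barrero, Barthel, Pol, Strickland and Williamson~\cite{BBPSW} base the
homological algebra of global representations.

Let $k$ be a field of characteristic $0$. Let $\CU$ be a class of finite groups
closed under isomorphism, regarded as a category whose morphisms are the
conjugacy classes of surjective homomorphisms. A \emph{global representation}
is an object of the abelian category
\[
  \AU=\Fun(\CU^{\mathrm{op}},\Mod k)
\]
studied by Pol and Strickland~\cite{PS}. When $\CU$ consists of the elementary
abelian $p$-groups, these are the VI-modules. The tensor-triangular geometry of
the derived category $\DU$ is the subject of \cite{Spectrum} and \cite{Xu}.

\subsection*{Complexes of projectives}
A complex of projectives is \emph{DG-projective} if every chain map from it to
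an acyclic complex is nullhomotopic. For unbounded complexes over a ring this
can fail. The main theorem of \cite{BBPSW}, their Theorem~A, says that it never
fails in $\AU$. We prove it as Theorem~\ref{thm-main}, with no boundedness or
finiteness assumption and with no further condition on $\CU$.

\begin{thmx}\label{thmx-A}
Every chain map from a complex of projective objects of $\AU$ to an acyclic
complex is nullhomotopic.
\end{thmx}

Given such a map $X\to Y$, we set $Y$ equal to zero on all groups of order
greater than $n$. As $n$ varies this gives a tower of quotients of $Y$, and the
successive kernels are contractible by Maschke's theorem. A nullhomotopy at one
stage lifts to a graded map at the next because the terms of $X$ are
projective, and the contraction of the kernel corrects the error.

\subsection*{The derived category and torsion-free classes}
The proof of Theorem~\ref{thmx-A} is complete in Section~\ref{sec-main}. The
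remaining sections show that Theorems~B and~C of \cite{BBPSW} can also be
reached without any structure theory. Write $\K{\PU}$ for the homotopy category
of complexes of projectives. The family $\CU$ is \emph{widely closed} if, for
all surjections $G\leftarrow T\to H$ between groups in $\CU$, the image of $T$
in $G\times H$ lies in $\CU$. This is a standing hypothesis in \cite{BBPSW}.
The following is Theorem~\ref{thm-model}.

\begin{thmx}\label{thmx-B}
The canonical functor $\K{\PU}\to\DU$ is an equivalence of triangulated
categories. If $\CU$ is widely closed, then it is a non-unital symmetric
monoidal equivalence, which is unital when the tensor unit is projective.
\end{thmx}

An element $x\in M(T)$ of a global representation $M$ is \emph{torsion-free} if
$\beta^*x\neq0$ for every morphism $\beta\colon T'\to T$ in $\CU$. The next
result is Theorem~\ref{thm-torsion-free}. It applies in particular to the
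families considered in \cite[Theorem~C]{BBPSW}, which are closed under finite
products, subgroups and quotients.

\begin{thmx}\label{thmx-C}
Suppose that $\CU$ contains all subgroups of $G^r$ whenever $G\in\CU$ and
$r\geq1$. Then every non-zero compact object of $\DU$ has a torsion-free
homology class.
\end{thmx}

The proof in \cite{BBPSW} uses the theorem that projectives are injective for
their families \cite[Proposition~15.1]{PS}. Here we write down a cycle instead.
We do not revisit the results of \cite{BBPSW} on dualizable objects and model
structures.

\subsection*{Relation to earlier work}
The only earlier proof of Theorem~\ref{thmx-A} known to us is that of
\cite[Theorem~4.9]{BBPSW}. It filters the source $X$ by the subcomplexes
generated at groups of order at most $s$, and has four steps.
\begin{enumerate}
\item The structure theory of projectives \cite[Propositions~8.3 and~8.4]{PS}
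  shows that this filtration splits in each degree and that its quotients are
  induced from groupoids.
\item Each quotient is split into a contractible complex and a complex with
  zero differential \cite[Proposition~4.5]{BBPSW}.
\item Complexes with zero differential are treated separately
  \cite[Corollary~2.15]{BBPSW}.
\item The complex $X$ is rebuilt from the quotients using distinguished
  triangles and a mapping telescope.
\end{enumerate}
We keep two ideas from that proof, namely induction on the order and
semisimplicity at a fixed order, but we need none of these four steps. The
filtration of $X$ depends on the images of its structure maps, so it takes a
theorem to identify the quotients. By contrast, a truncation of $Y$ has value
either $Y(G)$ or $0$ at each group $G$, so there is nothing to identify, and $X$
is never decomposed.

Lifting through a tower of epimorphisms is a classical technique. It underlies
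Spaltenstein's special inverse systems~\cite{Spa} and the dual of Eklof's lemma.
Induction on the degree of an object is likewise standard for Reedy categories
and their generalisations \cite{BM,DS,DLL}, where it is organised by latching
and matching objects. Our contribution is the observation that the naive tower
of the target is enough to prove Theorem~\ref{thmx-A}.

\subsection*{Conventions}
Complexes are $\mathbb Z$-graded, with differentials of degree $-1$. A
\emph{graded map} between complexes in $\AU$ is a family of morphisms of $\AU$
of a fixed degree, not required to commute with the differentials. Kernels,
cokernels, sums and tensor products in $\AU$ are computed groupwise. A morphism
$\alpha\colon G\to H$ induces $\alpha^*\colon M(H)\to M(G)$. We fix a set
$\pi_0\CU$ of representatives for the isomorphism classes in $\CU$. It spans a
skeleton, so functors and natural transformations need only be defined there.
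Numbered references to \cite{BBPSW} and \cite{CE} are to the arXiv versions.

\section{DG-projective complexes}\label{sec-main}

In this section we prove Theorem~\ref{thmx-A}, and then check that the appeal to
Maschke's theorem cannot be avoided. We use two facts about $\CU$. A morphism
$G\to H$ satisfies $|G|\geq|H|$, with equality exactly when it is invertible.
The automorphism group of $G$ in $\CU$ is the finite group $\Out(G)$.

\begin{Cons}
Let $Y$ be a complex in $\AU$ and let $n\geq0$. The values $Y(G)$ with $|G|>n$
form a subcomplex of $Y$, and we write $Y^{\leq n}$ for the quotient. Thus
$Y^{\leq n}$ agrees with $Y$ on groups of order at most $n$ and is zero
elsewhere. For $n\geq1$ there is a short exact sequence
\[
  0\to Y^{=n}\to Y^{\leq n}\to Y^{\leq n-1}\to0,
\]
where $Y^{=n}$ agrees with $Y$ on groups of order $n$ and is zero elsewhere.
\end{Cons}

\begin{Lem}\label{lem-layer}
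If $Y$ is acyclic, then $Y^{=n}$ is contractible.
\end{Lem}

\begin{proof}
Non-invertible morphisms act as zero on $Y^{=n}$, so we only need an
$\Out(G)$-equivariant contraction of $Y(G)$ for each $G\in\pi_0\CU$ of order
$n$. By Maschke's theorem the cycles $Z_i\subseteq Y_i(G)$ have an invariant
complement $C_i$. By acyclicity $d\colon C_{i+1}\to Z_i$ is an isomorphism. Let
$s$ be its inverse on $Z_i$ and zero on $C_i$. Then $ds+sd=1$.
\end{proof}

\begin{Thm}\label{thm-main}
Let $f\colon X\to Y$ be a chain map in $\AU$, where each $X_i$ is projective and
$Y$ is acyclic. Then $f$ is nullhomotopic.
\end{Thm}

\begin{proof}
Let $f^{\leq n}\colon X\to Y^{\leq n}$ be the map induced by $f$. We construct
nullhomotopies $h^{\leq n}$ of $f^{\leq n}$, each lifting the previous one. As
$Y^{\leq0}=0$, we start with $h^{\leq0}=0$.

Since each $X_i$ is projective, $h^{\leq n-1}$ lifts to a graded map
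$g\colon X\to Y^{\leq n}$ of degree~$1$. The error $e=f^{\leq n}-dg-gd$ is a
chain map which becomes zero in $Y^{\leq n-1}$, so it lands in $Y^{=n}$. Let $s$
be a contraction of $Y^{=n}$, as in Lemma~\ref{lem-layer}, and put
$h^{\leq n}=g+se$. This is still a lift of $h^{\leq n-1}$, and
\[
  dh^{\leq n}+h^{\leq n}d=dg+gd+(ds+sd)e=f^{\leq n}.
\]

Now define $h$ at a group $G$ to be the common value of the $h^{\leq n}$ with
$n\geq|G|$. It is natural for a morphism $G\to H$ because $h^{\leq|G|}$ is, and
$dh+hd=f$.
\end{proof}

\begin{Cor}\label{cor-hom}
If $X$ is a complex of projectives and $Y$ is any complex, then the map
$\Hom_{\K{\AU}}(X,Y)\to\Hom_{\DU}(X,Y)$ is bijective.
\end{Cor}

\begin{proof}
The target is the filtered colimit of the groups $\Hom_{\K{\AU}}(X,Y')$ over
quasi-isomorphisms $Y\to Y'$. The cone of a quasi-isomorphism and all its shifts
are acyclic, so every map in this system is bijective by
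Theorem~\ref{thm-main}.
\end{proof}

The proof of Theorem~\ref{thm-main} works over any field in which $|\Out(G)|$ is
invertible for all $G\in\CU$. The usual periodic complex of a cyclic group shows
that this condition is also necessary. We write $e_G=k[\Hom_\CU(-,G)]$, which is
projective by the Yoneda lemma.

\begin{Exa}
Suppose, for this example only, that $k$ has characteristic $p>0$ and that
$\sigma\in\Out(G)$ has order $p$ for some $G\in\CU$. Let $X$ have $e_G$ in every
degree, with differentials given alternately by postcomposition with $\sigma-1$
and $1+\sigma+\dots+\sigma^{p-1}$. The complex $X(G)$ is acyclic because
$k[\Out(G)]$ is free over $k[\langle\sigma\rangle]$. It has no equivariant
contraction, because its coinvariants form a non-zero complex with zero
differential. The truncation $X^{\leq|G|}$ vanishes away from the isomorphism
class of $G$, so it is acyclic. The projection $X\to X^{\leq|G|}$ is the
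identity at $G$, so it is not nullhomotopic.
\end{Exa}

\section{The derived category}\label{sec-derived}

In this section we deduce Theorem~\ref{thmx-B}. Given Corollary~\ref{cor-hom},
it remains to replace each complex by a complex of projectives and to check
that tensor products of projectives are projective.

\begin{Rec}
For $G\in\CU$ and a right $k[\Out(G)]$-module $V$, put
$e_{G,V}=V\otimes_{k[\Out(G)]}e_G$, as in \cite{PS}. The Yoneda lemma gives
\begin{equation}\label{eq-adjunction}
  \Hom_{\AU}(e_{G,V},M)\cong\Hom_{k[\Out(G)]}(V,M(G)),
\end{equation}
so $e_{G,V}$ is projective by Maschke's theorem. We identify $e_{G,V}(G)$ with
$V$, so that $\alpha^*v=v\otimes[\alpha]$. If $|T|\leq|G|$ and $T\not\cong G$,
then $e_{G,V}(T)=0$. We use the same notation when $V$ is graded.
\end{Rec}

The complexes in the next result are the \emph{thin replacements} of
\cite[Theorem~6.5]{BBPSW}. There they are split off from a functorial
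resolution. We build them directly by killing the homology of a mapping cone, in
the manner of Sullivan's minimal models~\cite{Sul}.

\begin{Prop}\label{prop-thin}
Every complex $Y$ in $\AU$ admits a quasi-isomorphism $X\to Y$ in which
$X=\bigoplus_{G\in\pi_0\CU}e_{G,V_G}$ as a graded object, for some graded
modules $V_G$, and
\begin{equation}\label{eq-thin}
  d(V_G)\subseteq\bigoplus_{|H|<|G|}e_{H,V_H}(G)
  \qquad\text{for all }G\in\pi_0\CU.
\end{equation}
\end{Prop}

\begin{proof}
We construct complexes $0=X^{(0)}\subseteq X^{(1)}\subseteq\cdots$ and
compatible chain maps $u\colon X^{(n)}\to Y$ which are quasi-isomorphisms at all
groups of order at most $n$. Their union will be $X$.

Let $C$ be the cone of $u\colon X^{(n-1)}\to Y$, so
$C_i=Y_i\oplus X^{(n-1)}_{i-1}$ and $d(y,x)=(dy+ux,-dx)$. For each
$G\in\pi_0\CU$ of order $n$, choose a graded $\Out(G)$-invariant complement
$V_G$ to the boundaries inside the cycles of $C(G)$. Put
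\[
  X^{(n)}=X^{(n-1)}\oplus\bigoplus_{|G|=n}e_{G,V_G}.
\]
Using \eqref{eq-adjunction}, extend $d$ and $u$ to $X^{(n)}$ by setting $dv=-x$
and $uv=y$ for $v=(y,x)\in V_G$. Since $(y,x)$ is a cycle in $C(G)$, we have
$d^2=0$ and $du=ud$. Condition \eqref{eq-thin} holds by construction.

Nothing has changed at groups of order less than $n$. At a group
$G\in\pi_0\CU$ of order $n$, the new cone contains $C(G)$, and the quotient is a
shift of $V_G$ with zero differential. The connecting homomorphism sends $v$ to
the class of $(uv,-dv)=(y,x)$. This is the isomorphism $V_G\to H_*(C(G))$, so
the new cone is acyclic at $G$.
\end{proof}

The following fact is due to Pol and Strickland \cite[Section~8]{PS}. We include
a proof to keep the paper self-contained.

\begin{Lem}\label{lem-tensor}
If $\CU$ is widely closed, then the tensor product of two projective objects of
$\AU$ is projective.
\end{Lem}

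\begin{proof}
By the Yoneda lemma every projective is a retract of a sum of objects $e_G$, so
it suffices to treat $e_G\otimes e_H$. Put $E=\bigoplus_W e_W$, where $W$ runs
over the subgroups of $G\times H$ which lie in $\CU$ and project onto both
factors. The group $G\times H$ acts on $E$ by conjugation. For $T\in\CU$, wide
closure says that a pair of surjections $G\leftarrow T\to H$ is the same as a
surjection from $T$ onto some such $W$. Two pairs define the same element of
$\Hom_\CU(T,G)\times\Hom_\CU(T,H)$ exactly when they are conjugate under
$G\times H$. Hence $e_G\otimes e_H$ is the object of coinvariants
$E_{G\times H}$, which is a retract of $E$ by averaging.
\end{proof}

\begin{Thm}\label{thm-model}
The canonical functor $\K{\PU}\to\DU$ is an equivalence of triangulated
categories. If $\CU$ is widely closed, then it is a non-unital symmetric
monoidal equivalence, which is unital when the tensor unit is projective.
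\end{Thm}

\begin{proof}
The functor is the composite of the exact functors $\K{\PU}\to\K{\AU}\to\DU$. It
is fully faithful by Corollary~\ref{cor-hom} and essentially surjective by
Proposition~\ref{prop-thin}. By the K\"unneth theorem over $k$, applied at each
group, tensor products of complexes preserve quasi-isomorphisms. Thus
$\K{\AU}\to\DU$ is symmetric monoidal. If $\CU$ is widely closed, then $\K{\PU}$
is closed under tensor products in $\K{\AU}$ by Lemma~\ref{lem-tensor}, and it
contains the unit when the unit is projective.
\end{proof}

\section{Torsion-free classes}\label{sec-torsion}

In this section we prove Theorem~\ref{thmx-C}, so we assume that $\CU$ contains
all subgroups of $G^r$ whenever $G\in\CU$ and $r\geq1$. The required cycle is an
alternating sum of pullbacks of a single generator. The cancellation is modelled
on the one that Church and Ellenberg use to annihilate FI-modules generated in
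low degrees \cite[Proposition~3.1]{CE}.

\begin{Lem}\label{lem-cube}
For each $G\in\CU$ there is a group $T\in\CU$ with surjections
$\alpha_S\colon T\to G$, indexed by the subsets $S\subseteq G\setminus\{1\}$,
such that:
\begin{itemize}
\item[(a)] the kernels of the $\alpha_S$ are pairwise distinct;
\item[(b)] $\sum_S(-1)^{|S|}[\pi\alpha_S]=0$ in $e_H(T)$ for every
  non-invertible $\pi\colon G\to H$ in $\CU$.
\end{itemize}
\end{Lem}

\begin{proof}
For $g\in G\setminus\{1\}$, let $y_g\in\prod_SG$ have $S$-th coordinate $g$ if
$g\in S$ and $1$ otherwise. Let $T$ be the subgroup generated by the $y_g$ and
the diagonal copy of $G$. The coordinate projections $\alpha_S\colon T\to G$ are
surjective. We have $y_g\in\ker\alpha_S$ exactly when $g\notin S$, which
proves~(a). For~(b), choose $g\neq1$ in the kernel of $\pi$. If $g\notin S$,
then $\pi\alpha_S$ and $\pi\alpha_{S\cup\{g\}}$ agree on the generators of $T$,
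so the terms of the sum cancel in pairs.
\end{proof}

\begin{Lem}\label{lem-finite}
Let $X$ be as in Proposition~\ref{prop-thin}. If $X$ is compact in $\DU$, then
only finitely many $V_G$ are non-zero.
\end{Lem}

\begin{proof}
Let $Q_G$ be the complex with zero differential which is $V_G$ at $G$ and zero
at the other groups in $\pi_0\CU$. Put $Q=\bigoplus_GQ_G$. As sums in $\AU$ are
exact, this is also the coproduct in $\DU$. Non-invertible morphisms act as zero
on $Q$, so \eqref{eq-thin} shows that $\varphi d=0$ for every graded map
$\varphi\colon X\to Q$. It follows that homotopic chain maps $X\to Q$ are equal,
and that the epimorphism $q\colon X\to Q$ given by the identity on each $V_G$ is
a chain map. By compactness and Corollary~\ref{cor-hom}, the map $q$ is
homotopic, and hence equal, to a map into a finite sum of the $Q_G$. All the
other $Q_G$ must vanish.
\end{proof}

\begin{Thm}\label{thm-torsion-free}
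If $X\in\DU$ is compact and non-zero, then $H_i(X)$ contains a torsion-free
element for some $i$.
\end{Thm}

\begin{proof}
We may assume that $X$ is as in Proposition~\ref{prop-thin}. By
Lemma~\ref{lem-finite} there is a group $G$ of maximal order with $V_G\neq0$. By
maximality and \eqref{eq-thin}, the projection $p\colon X\to e_{G,V_G}$
satisfies $pd=0$. Choose a non-zero homogeneous element $v\in V_G$, take $T$ and
$\alpha_S$ from Lemma~\ref{lem-cube}, and put
\[
  z=\sum_S(-1)^{|S|}\alpha_S^*v\in X(T).
\]
By \eqref{eq-thin}, the element $dv$ is a sum of terms $\pi^*w$ with $\pi$
non-invertible. Hence $dz=0$ by Lemma~\ref{lem-cube}(b).

Now let $\beta\colon T'\to T$ be a morphism of $\CU$. The group $\Out(G)$ acts
freely on $\Hom_\CU(T',G)$: if $\alpha$ is surjective and $\theta\alpha$ is
conjugate to $\alpha$, then $\theta$ is inner. Thus $e_{G,V_G}(T')$ is a direct
sum of copies of $V_G$, one for each orbit. The maps $\alpha_S\beta$ have
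distinct kernels, by Lemma~\ref{lem-cube}(a) and the surjectivity of $\beta$, so
they lie in distinct orbits. Therefore
\[
  p(\beta^*z)=\sum_S(-1)^{|S|}\,v\otimes[\alpha_S\beta]\neq0.
\]
As $p$ vanishes on boundaries, $\beta^*z$ is not a boundary. So the homology
class of $z$ is torsion-free.
\end{proof}

\begin{thebibliography}{BBP$^+$26}

\bibitem[BBP$^+$25]{Spectrum}
Miguel Barrero, Tobias Barthel, Luca Pol, Neil Strickland, and Jordan
Williamson.
\newblock The spectrum of global representations for families of bounded rank
and VI-modules.
\newblock arXiv:2506.21525, 2025.

\bibitem[BBP$^+$26]{BBPSW}
Miguel Barrero, Tobias Barthel, Luca Pol, Neil Strickland, and Jordan
Williamson.
\newblock Global representation theory: homological foundations.
\newblock {\em Tunis. J. Math.}, 8(3):539--578, 2026. arXiv:2505.21449.

\bibitem[BM11]{BM}
Clemens Berger and Ieke Moerdijk.
\newblock On an extension of the notion of Reedy category.
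\newblock {\em Math. Z.}, 269:977--1004, 2011.

\bibitem[CE17]{CE}
Thomas Church and Jordan~S. Ellenberg.
\newblock Homology of FI-modules.
\newblock {\em Geom. Topol.}, 21(4):2373--2418, 2017. arXiv:1506.01022.

\bibitem[DLL26]{DLL}
Zhenxing Di, Liping Li, and Li Liang.
\newblock Representations of generalized linear Reedy categories and abelian
model structures.
\newblock arXiv:2601.01187, 2026.

\bibitem[D\v{S}24]{DS}
Georgios Dalezios and Jan \v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Linear Reedy categories, quasi-hereditary algebras and model
structures.
\newblock arXiv:2409.06823, 2024.

\bibitem[PS22]{PS}
Luca Pol and Neil~P. Strickland.
\newblock Representation stability and outer automorphism groups.
\newblock {\em Doc. Math.}, 27:17--87, 2022.

\bibitem[Spa88]{Spa}
N.~Spaltenstein.
\newblock Resolutions of unbounded complexes.
\newblock {\em Compositio Math.}, 65(2):121--154, 1988.

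\bibitem[Sul77]{Sul}
Dennis Sullivan.
\newblock Infinitesimal computations in topology.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 47:269--331, 1977.

\bibitem[Xu26]{Xu}
Peng Xu.
\newblock The telescope conjecture for global representations and FI-modules.
\newblock arXiv:2607.15586, 2026.

\end{thebibliography}

\end{document}
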